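\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$}

\title{Primitive Group Algebras of Micro-supported Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} A group of homeomorphisms is micro-supported if every nonempty open set supports a nontrivial element. We construct faithful simple modules for the group algebras of such groups. In particular, the group algebra of Thompson's group $F$ is primitive over every field, as are those of diffeomorphism groups and of topological full groups of minimal Cantor systems. In characteristic zero, we prove primitivity for every countable micro-supported group with no rigid stabilizer that is at once torsion-free, amenable, and maximally almost periodic. A final application covers all branch groups.
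\end{small}

\setcounter{section}{-1}
\vskip.25truein
\section{Introduction}

A ring is {\em primitive} if it has a faithful simple module. Answering a question of I.~Kaplansky \cite{Ka}, E.~Formanek and R.~Snider \cite{FS} gave the first nontrivial primitive group algebras, and Formanek \cite{Fo} then treated free products. The polycyclic-by-finite case was settled by O.~Domanov, D.~Farkas, D.~Passman, and J.~Roseblade \cite{Do,FP,Ro}. (See \cite{Br} for soluble groups.)

More recent work has developed Formanek's method. It now covers acylindrically hyperbolic groups without nontrivial finite normal subgroups \cite{AN,So1,AD} and, by a theorem of F.~Flores \cite{Fl}, all countable groups that have Ozawa's property PHP and contain a nonabelian free subgroup. These results require free subgroups, so they do not apply to amenable groups, to periodic groups, or to Thompson's group $F$ \cite{BS}. The primitivity of the group algebras of $F$ is recorded as an open problem by B.~Solie \cite{So2}.

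We solve this problem as part of a study of a much larger class. Let $G$ be a group of homeomorphisms of a Hausdorff space $X$. The {\em support} of $g\in G$ is the open set $\supp g=\{x\in X\ |\ gx\neq x\}$, and the {\em rigid stabilizer} of a nonempty open set $U$ is
$$G_U=\{g\in G\ |\ \supp g\subseteq U\}.$$
The group $G$ is {\em micro-supported} if all its rigid stabilizers are nontrivial. We assume that $X$ has a countable {\em $\pi$-base}, that is, a countable family $\B$ of nonempty open sets such that every nonempty open set contains a member of $\B$. This holds if $X$ is second countable. It also holds if $G$ is countable, since we may then use the supports of the nontrivial elements.

For such a group $G$ and a field $K$, we prove that $KG$ is primitive in each of the following cases:

\medskip

(i)\quad\ \ $K$ is arbitrary and $X$ is the line or the circle (Corollary \ref{line}).

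(ii)\quad\ Every rigid stabilizer contains an element of prime order different from the characteristic of $K$ (Corollary \ref{torsion}).

(iii)\quad $K$ has characteristic zero, and no rigid stabilizer is at once torsion-free, amenable, and maximally almost periodic (Theorem \ref{main}).

(iv)\quad $K$ has characteristic zero and $G$ is a branch group (Theorem \ref{branch}).

\medskip

\noindent
Here a group is {\em maximally almost periodic} if its finite-dimensional unitary representations separate its elements. Case (i) contains $F$, and its proof does not use the recently announced nonamenability of $F$ \cite{OA}. Case (ii) contains, over every field, the finitely generated simple amenable groups of \cite{JM} and the simple groups of intermediate growth of \cite{Ne2}.

The starting point is that every nonzero ideal of $KG$ contains a product of augmentation ideals of groups $[G_U,G_U]$, taken over finitely many disjoint open sets $U$. This is a ring-theoretic form of the double commutator lemma for normal subgroups (cf.~\cite{Ne1}). Products $(1-g)(1-h)$, with $g$ and $h$ disjointly supported, also appear in the work of U.~Haagerup and K.~Olesen on Thompson's groups \cite{HO}.

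It remains to find one simple module on which none of these products vanishes. In cases (i) and (ii), we induce a character from an iterated wreath product inside $G$. For (iii), we first show that primitivity can be checked locally on $X$. We then either conjugate the products until their supports are disjoint, or use the failure of this procedure to produce finite-dimensional representations. Nonamenable rigid stabilizers are handled with a theorem of L.~Bartholdi \cite{Ba}.

\medskip

\noindent
{\bf Note:} Throughout, $G$ is a micro-supported group of homeomorphisms of a nonempty Hausdorff space $X$, and $\ol K$ is an algebraic closure of the field $K$. From now on, ``open set'' means ``nonempty open set''. A countable $\pi$-base $\B$ is fixed from Section \ref{two} on, but is not needed in Section \ref{one}. Modules are left modules, and ideals are two-sided unless called left ideals.

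\section{Ideals and Rigid Stabilizers}\label{one}

For a subgroup $H\subseteq G$, we write $H'$ for its derived subgroup and $\omega(H)$ for the augmentation ideal of $KH$. We put $[g,h]=ghg^{-1}h^{-1}$ and $G_U'=(G_U)'$.

The following facts will be used without comment. The space $X$ has no isolated points, since a support cannot be a single point. Hence every open set is infinite and contains infinitely many pairwise disjoint open sets. Each point of $\supp g$ has a neighbourhood $W$ with $gW\cap W=\emptyset$. We have $gG_Ug^{-1}=G_{gU}$. Rigid stabilizers of pairwise disjoint open sets commute and generate their restricted direct product. Finally, $G_U$ is a micro-supported group of homeomorphisms of $U$, whose rigid stabilizers are the groups $G_W$ with $W\subseteq U$.

\begin{lemma}\label{basic}
Let $U$ be an open set.

(i)\ \ There are $g\in G_U$ and an open set $W\subseteq U$ with $gW\cap W=\emptyset$. For $h\in G_W$, the element $[g,h]\in G_U'$ acts as $h^{-1}$ on $W$, as $ghg^{-1}$ on $gW$, and trivially elsewhere. It has the same order as $h$.

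(ii)\ The group $G_U'$ is micro-supported on $U$ and is not virtually abelian.
\end{lemma}
\proof
Part (i) is immediate, with $g$ any nontrivial element of $G_U$. It shows that a micro-supported group is nonabelian. Applied to the open subsets of $U$, it also shows that $G_U'$ is micro-supported on $U$.

The rigid stabilizers of a micro-supported group are infinite, because they contain infinitely many nontrivial elements with disjoint supports. A subgroup of finite index in $G_U'$ is therefore micro-supported on $U$, and so it is nonabelian.\qed

\bigskip

A {\em pattern} is a finite sequence $(U_1,\ldots,U_m)$, $m\geq 1$, of pairwise disjoint open sets. For such a sequence, let
$$\omega(U_1,\ldots,U_m)=\omega(G_{U_1}')\cdots\omega(G_{U_m}')\subseteq KG.$$
This space is isomorphic to the tensor product of its factors, so it is nonzero. Shrinking the sets $U_i$ can only make it smaller.

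\begin{theorem}\label{ideals}
Every nonzero ideal $I$ of $KG$ contains $\omega(U_1,\ldots,U_m)$ for some pattern $(U_1,\ldots,U_m)$.
\end{theorem}
\proof
We may assume that $I\neq KG$. Then $I$ contains an element $a=\sum_{j=0}^m\lambda_jg_j$, where $m\geq1$, the $g_j$ are distinct, $g_0=1$, and $\lambda_0=1$. Let $E=\{g_0,\ldots,g_m\}$.

Each set $\supp g_i$, $1\leq i\leq m$, is infinite. We can therefore choose points $x_i\in\supp g_i$, one after another, so that the finite sets $Ex_1,\ldots,Ex_m$ are pairwise disjoint. Since $X$ is Hausdorff, there are open neighbourhoods $U_i$ of $x_i$ such that $EU_1,\ldots,EU_m$ are pairwise disjoint and $g_iU_i\cap U_i=\emptyset$.

Take any $h_i\in G_{U_i}$, and consider the linear maps
$$D_i(b)=bh_i-(g_ih_ig_i^{-1})\,b,\qquad b\in KG.$$
They preserve $I$. If $r$ is a linear combination of group elements supported in $EU_1\cup\cdots\cup EU_{i-1}$, then $r$ commutes with $g_ih_ig_i^{-1}$, and
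$$D_i(rg_j)=r\,(g_jh_ig_j^{-1}-g_ih_ig_i^{-1})\,g_j.$$
It follows that
$$D_m\cdots D_1(a)=\sum_{j=0}^m\lambda_j\Big(\prod_{i=1}^m(g_jh_ig_j^{-1}-g_ih_ig_i^{-1})\Big)g_j.$$
For $j\geq1$, the factor with $i=j$ is zero. Thus
\begin{equation}\label{product}
\prod_{i=1}^m(h_i-g_ih_ig_i^{-1})\in I.
\end{equation}

An element $k_i\in G_{U_i}$ commutes with $g_ih_ig_i^{-1}$, and with every factor of (\ref{product}) other than the $i$th. Applying the maps $b\mapsto bk_i-k_ib$ in turn, we obtain
$$\prod_{i=1}^m(h_ik_i-k_ih_i)\in I\qquad\hbox{for all }h_i,k_i\in G_{U_i}.$$
Let $J_i$ be the ideal of $KG_{U_i}$ generated by the elements $h_ik_i-k_ih_i$. The algebras $KG_{U_i}$ commute with one another, so $J_1\cdots J_m\subseteq I$. Since $KG_{U_i}/J_i$ is commutative, $J_i$ contains $\omega(G_{U_i}')$.\qed

\bigskip

We call a left ideal $L$ of a ring $R$ {\em separating} if $L\neq R$ and $L+I=R$ for every nonzero ideal $I$. The following criterion is due to Formanek \cite{Fo}.

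\begin{lemma}\label{criterion}
A unital ring is primitive if and only if it has a separating left ideal.
\end{lemma}
\proof
If $M$ is a maximal left ideal containing a separating one, then $M$ contains no nonzero ideal, and $R/M$ is faithful. Conversely, if $R/M$ is faithful and simple, then $M$ is separating.\qed

\bigskip

For any subgroup $H$, the algebra $KG$ is a free right $KH$-module. Hence a proper left ideal of $KH$ generates a proper left ideal of $KG$. We need a version of this for several subgroups at once.

\begin{lemma}\label{glue}
Let $\{O_\alpha\}$ be a family of pairwise disjoint open sets. For each $\alpha$, let $H_\alpha$ be a subgroup of $G_{O_\alpha}$, and let $L_\alpha$ be a proper left ideal of $KH_\alpha$. Then

(i)\ \ $L=\sum_\alpha KG\,L_\alpha$ is a proper left ideal of $KG$.

(ii)\ If $1-b_1,\ldots,1-b_m\in L$, then $1-b_1\cdots b_m\in L$.
\end{lemma}
\proof
For (i), we may assume that the family is finite. Let $H$ be the direct product of the $H_\alpha$. Then
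$$KH\Big/\sum_\alpha KH\,L_\alpha\cong\bigotimes_\alpha\,(KH_\alpha/L_\alpha)\neq0,$$
and the preceding observation applies. Part (ii) follows from the identity $1-b_1\cdots b_m=\sum_ib_1\cdots b_{i-1}(1-b_i)$.\qed

\bigskip

The next proposition shows that primitivity can be checked locally.

\begin{proposition}\label{local}
Suppose that every open set contains an open set $O$ for which $KG_O$ is primitive. Then $KG$ is primitive.
\end{proposition}
\proof
Let $\{O_\alpha\}$ be a maximal family of pairwise disjoint open sets with $KG_{O_\alpha}$ primitive. Its union is dense. Choose a separating left ideal $L_\alpha$ of each $KG_{O_\alpha}$, and let $L$ be the proper left ideal of Lemma \ref{glue}.

A nonzero ideal $I$ of $KG$ contains some $\omega(U_1,\ldots,U_m)$. After shrinking, we may assume that each $U_i$ lies in one of the $O_\alpha$. For each of the finitely many indices $\alpha$ that occur, let $J_\alpha$ be the ideal of $KG_{O_\alpha}$ generated by $\prod_{U_i\subseteq O_\alpha}\omega(G_{U_i}')$. It is nonzero, so there is $b_\alpha\in J_\alpha$ with $1-b_\alpha\in L_\alpha$. The algebras $KG_{O_\alpha}$ commute with one another, so $b=\prod_\alpha b_\alpha$ lies in $I$. Since $1-b\in L$, the left ideal $L$ is separating.\qed

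\bigskip

Call $c\in G$ {\em admissible} if its order is infinite or is divisible by a prime different from the characteristic of $K$. In characteristic zero, this just means that $c\neq1$. For such an element there is a character $\psi:\langle c\rangle\rightarrow\ol K^*$ with $\psi(c)\neq1$. The image of $K\langle c\rangle$ under $\psi$ is a $K$-subalgebra of $\ol K$, hence a field. The kernel $L_c$ is thus a maximal ideal not containing $1-c$, and there is an element
\begin{equation}\label{bc}
b_c\in\omega(\langle c\rangle)\quad\hbox{with}\quad 1-b_c\in L_c.
\end{equation}
By Lemma \ref{basic}(i), if every $G_U$ contains an admissible element, then so does every $G_U'$.

\begin{corollary}\label{semi}
If every rigid stabilizer contains an admissible element, then the Jacobson radical of $KG$ is zero. In particular, $\Q G$ is semiprimitive for every micro-supported group $G$.
\end{corollary}
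\proof
Otherwise the radical contains some $\omega(U_1,\ldots,U_m)$. Choose admissible elements $c_i\in G_{U_i}'$. Then $b=b_{c_1}\cdots b_{c_m}$ lies in the radical, so $1-b$ is invertible. But $1-b$ lies in a proper left ideal, by Lemma \ref{glue}.\qed

\section{Tame Elements and Thompson's Group}\label{two}

Let $B$ be a subgroup of $G$. An open set $U$ is {\em $B$-clean} if every $b\in B$ either fixes $U$ pointwise or satisfies $bU\cap U=\emptyset$. Open subsets and $B$-translates of a $B$-clean set are $B$-clean. We say that $B$ is {\em tame} if every open set contains a $B$-clean set, and that an element $c$ is {\em tame} if $\langle c\rangle$ is tame.

Every finite subgroup is tame. Indeed, given a single homeomorphism $b$, any open set is either fixed pointwise by $b$ or contains an open set $W$ with $bW\cap W=\emptyset$. It suffices to shrink once for each element of the subgroup.

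The following lemma enlarges a tame subgroup while extending a character.

\begin{lemma}\label{wreath}
Let $B\subseteq G$ be tame, let $U$ be $B$-clean, and let $C\subseteq G_U$ be tame. Then

(i)\ \ $\langle B,C\rangle$ is tame.

(ii)\ Any two characters $\chi:B\rightarrow\ol K^*$ and $\psi:C\rightarrow\ol K^*$ have a common extension to a character of $\langle B,C\rangle$.
\end{lemma}
\proof
Two translates $bU$ and $b'U$, with $b,b'\in B$, are equal or disjoint. If they are equal, then $b^{-1}b'$ fixes $U$ pointwise, so
\begin{equation}\label{indep}
bcb^{-1}=b'c\,b'^{-1}\qquad\hbox{for all }c\in C.
\end{equation}
The groups $bCb^{-1}$ therefore generate a restricted direct product $N$, with one factor for each translate of $U$. It is normalized by $B$.

An element of $B\cap N$ preserves every translate of $U$, so it fixes every translate pointwise. It is also supported in the union of these translates, and hence it is trivial. Thus $\langle B,C\rangle=N\rtimes B$.

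By (\ref{indep}), the rule $\theta(bcb^{-1})=\psi(c)$ defines a $B$-invariant character of $N$. Then $nb\mapsto\theta(n)\chi(b)$ is the character required in (ii).

To prove (i), let $V$ be an open set. Suppose first that $V$ meets no translate of $U$. Then $N$ acts trivially on $BV$, so any $B$-clean subset of $V$ is $\langle B,C\rangle$-clean.

Suppose instead that $V$ meets $b_0U$, and choose a $C$-clean set $W\subseteq U\cap b_0^{-1}V$. Let $n\in N$ and $b\in B$. If $bU\neq U$, then $nbW\subseteq bU$ is disjoint from $W$. If $bU=U$, then $nb$ acts on $U$ as an element of $C$. Hence $W$ is $\langle B,C\rangle$-clean, and so is $b_0W\subseteq V$.\qed

\begin{theorem}\label{tame}
Let $K$ be any field. If every rigid stabilizer of $G$ contains a tame admissible element, then $KG$ is primitive.
\end{theorem}
\proof
In Lemma \ref{basic}(i), if $h$ is tame, then so is $[g,h]$, as we see by treating separately the open sets that meet $W$, meet $gW$, or meet neither. Thus every $G_U'$ contains a tame admissible element.

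Write $\B=\{W_1,W_2,\ldots\}$. We construct tame subgroups $1=B_0\subseteq B_1\subseteq\cdots$ with compatible characters. Given $B_{n-1}$, choose a $B_{n-1}$-clean set $U\subseteq W_n$ and a tame admissible element $c_n\in G_U'$. By Lemma \ref{wreath}, the group $B_n=\langle B_{n-1},c_n\rangle$ is tame, and the character of $B_{n-1}$ extends to a character of $B_n$ that is nontrivial on $c_n$. On $B=\bigcup_nB_n$, we obtain a character $\chi$ with
$$c_n\in B\cap G_{W_n}'\quad\hbox{and}\quad\chi(c_n)\neq1\qquad\hbox{for all }n.$$

Extend $\chi$ to a homomorphism $KB\rightarrow\ol K$. Its image is a field, so its kernel $P$ is a maximal left ideal of $KB$. We claim that the proper left ideal $KG\,P$ is separating.

By Theorem \ref{ideals}, a nonzero ideal $I$ of $KG$ contains $\omega(W_{n_1},\ldots,W_{n_m})$ for some pattern with terms in $\B$. It therefore contains
$$x=(1-c_{n_1})\cdots(1-c_{n_m})\in KB.$$
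Since $\chi(x)\neq0$, we have $1\in P+KB\,x\subseteq KG\,P+I$.\qed

\begin{corollary}\label{line}
If $G$ is a micro-supported group of homeomorphisms of the line or the circle, then $KG$ is primitive for every field $K$. In particular, this holds for Thompson's groups $F$ and $T$.
\end{corollary}
\proof
Every open set contains an open interval $U$ whose closure is a compact arc. A nontrivial element $g\in G_U$ fixes the endpoints of $U$, so it is increasing on $U$. If $gx\neq x$, choose an interval $W$ around $x$ with $gW\cap W=\emptyset$. By monotonicity, the intervals $g^nW$, $n\in\Z$, are pairwise disjoint. An open set containing no such point $x$ is fixed pointwise. Thus $g$ is tame and of infinite order, and Theorem \ref{tame} applies.

The groups $F$ and $T$ are micro-supported on $(0,1)$ and on the circle, because every interval with dyadic endpoints supports a copy of $F$ \cite{CFP}.\qed

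\bigskip

Since elements of finite order are tame, we also have the following.

\begin{corollary}\label{torsion}
If every rigid stabilizer contains an element of prime order different from the characteristic of $K$, then $KG$ is primitive. In particular, $KG$ is primitive whenever $G$ is periodic and $K$ has characteristic zero.\qed
\end{corollary}

\begin{example}{\em
Let a group $\Gamma$ act minimally on the Cantor set. Its topological full group consists of the homeomorphisms that agree locally with elements of $\Gamma$. Every open set contains five disjoint translates of some clopen set, and permuting these translates gives a copy of the alternating group $A_5$ supported there. This copy has elements of orders $3$ and $5$.

By Corollary \ref{torsion}, every subgroup containing these copies has a primitive group algebra over every field. This includes the full group, its derived subgroup, and the alternating full group. In particular, it includes the simple amenable groups of \cite{JM} and the simple periodic groups of \cite{Ne2}.}
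\end{example}

\begin{example}{\em
The first Grigorchuk group is a $2$-group and is micro-supported on the boundary of the binary tree \cite{BGS}. Its group algebra is therefore primitive in every characteristic other than $2$.}
\end{example}

\begin{example}{\em
Let $X$ be a second countable smooth manifold of positive dimension. In an arbitrarily small chart, let $g$ be the time-one map of a vector field $\varphi\,\partial/\partial x_1$, where $\varphi\geq0$ is a nonzero bump function. This map strictly increases $x_1$ where $\varphi>0$ and fixes all other points. Each point with $\varphi>0$ has a neighbourhood $W$ with $\sup_Wx_1<\inf_{gW}x_1$, and then $g^nW\cap W=\emptyset$ for all $n\neq0$. So $g$ is tame and of infinite order.

Hence $KG$ is primitive, over every field, for any group $G$ of homeomorphisms of $X$ that contains all flows of compactly supported smooth vector fields.}
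\end{example}

\section{Primitivity in Characteristic Zero}\label{three}

In this section we do not assume that tame elements exist. Our first tool, which is valid over any field, is to conjugate the patterns so that they do not interfere with one another.

Let $U\subseteq O$ be open sets. We say that $U$ is {\em avoidable in $O$} if, for all open sets $W_1,\ldots,W_m\subseteq O$, there is $g\in G_O$ such that
$$gW_j\not\subseteq\ol U\qquad\hbox{for }j=1,\ldots,m.$$
In other words, each $gW_j$ contains an open set disjoint from $U$. The failure of this condition is closely related to the notion of a confined subgroup (cf.~\cite{LM}).

\begin{proposition}\label{avoid}
Suppose that every open set $O$ contains an open set that is avoidable in $O$, and that every rigid stabilizer contains an admissible element. Then $KG$ is primitive.
\end{proposition}
\proof
Call a sequence of pairs $(U_1,O_1),\ldots,(U_r,O_r)$ {\em good} if each $U_i$ is avoidable in $O_i$, and each $O_i$ is disjoint from $U_1,\ldots,U_{i-1}$. The sets $U_i$ in a good sequence are pairwise disjoint.

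Given a good sequence and open sets $W_1,\ldots,W_m$, we claim that there are $g\in G$ and open sets $V_j\subseteq gW_j$ that are disjoint from $U_1,\ldots,U_r$. This is clear for $r=0$. Suppose that $g$ and the $V_j$ have been found for the first $r-1$ pairs. Shrinking the $V_j$, we may assume that each is contained in $O_r$ or disjoint from $O_r$. Choose $h\in G_{O_r}$ with $hV_j\not\subseteq\ol{U_r}$ for all $V_j$ of the first kind. Replace $g$ by $hg$, and replace each such $V_j$ by $hV_j\setminus\ol{U_r}$. The new sets lie in $O_r$, so they also miss $U_1,\ldots,U_{r-1}$. The sets of the second kind are fixed by $h$ and already miss $U_r$. This proves the claim.

If $(W_1,\ldots,W_m)$ is a pattern, then the $V_j$ are pairwise disjoint. We may then extend the good sequence by setting $O_{r+j}=V_j$ and choosing $U_{r+j}$ avoidable in $V_j$, for $j=1,\ldots,m$. Do this in turn for each of the countably many patterns with terms in $\B$. We obtain pairwise disjoint open sets $U_1,U_2,\ldots$ with the following property: for every such pattern, there are $g$ and $r$ with
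\begin{equation}\label{placed}
U_{r+j}\subseteq gW_j\qquad\hbox{for }j=1,\ldots,m.
\end{equation}

Choose admissible elements $c_i\in G_{U_i}'$, with $L_{c_i}$ and $b_{c_i}$ as in (\ref{bc}). The left ideal $L=\sum_iKG\,L_{c_i}$ is proper, by Lemma \ref{glue}.

A nonzero ideal $I$ contains $\omega(W_1,\ldots,W_m)$ for some pattern with terms in $\B$. Conjugating by the element $g$ of (\ref{placed}), we see that $I$ contains $\omega(U_{r+1},\ldots,U_{r+m})$, and hence contains $b=b_{c_{r+1}}\cdots b_{c_{r+m}}$. Since $1-b\in L$, the left ideal $L$ is separating.\qed

\bigskip

For amenable groups, the absence of avoidable sets is a strong restriction.

\begin{lemma}\label{ap}
If $G$ is amenable and no open set is avoidable in $X$, then $G$ is maximally almost periodic.
\end{lemma}
\proof
Let $Z$ be the Stone space of the Boolean algebra of regular open subsets of $X$. It is a compact $G$-space. For an open set $U\subseteq X$, let $\wh U$ be the nonempty clopen subset of $Z$ that corresponds to the interior of $\ol U$. This assignment is $G$-equivariant and takes disjoint sets to disjoint sets. Moreover, $W\subseteq\ol U$ implies $\wh W\subseteq\wh U$. By hypothesis, for each open set $U$ there are open sets $W_1,\ldots,W_m$ such that
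\begin{equation}\label{trap}
\hbox{for every }g\in G,\hbox{ there is }j\hbox{ with }g\wh W_j\subseteq\wh U.
\end{equation}

We first show that $\wh U$ has positive measure for some invariant probability measure on $Z$. Choose $z_j\in\wh W_j$. For $f\in C(Z)$, apply a left-invariant mean on $G$ to the bounded function
$$g\longmapsto\frac1m\sum_{j=1}^mf(gz_j).$$
This defines an invariant state on $C(Z)$. By (\ref{trap}), the corresponding measure gives $\wh U$ mass at least $1/m$.

Now let $1\neq c\in G$. Choose an open set $U$ with $cU\cap U=\emptyset$, and choose $W_1,\ldots,W_m$ satisfying (\ref{trap}). Applying the previous paragraph to each $W_j$ and averaging, we get an invariant probability measure $\mu$ with $\delta=\min_j\mu(\wh W_j)>0$.

Let $\pi$ be the unitary representation of $G$ on $L^2(Z,\mu)$. Let $u$ and $w_j$ be the characteristic functions of $\wh U$ and $\wh W_j$, and put $\xi=u-\pi(c)u$. The function $\xi$ equals $1$ on $\wh U$. Hence (\ref{trap}) gives
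$$\sum_{j=1}^m\big|\langle\xi,\pi(g)w_j\rangle\big|^2\geq\delta^2\qquad\hbox{for all }g\in G.$$
By Lemma \ref{hilbert}, there is a finite-dimensional invariant subspace that is not orthogonal to $\xi$. Every vector fixed by $\pi(c)$ is orthogonal to $\xi$, so $c$ acts nontrivially on this subspace.\qed

\bigskip

In the nonamenable case we use the following result of Bartholdi (\cite{Ba}, proof of Thm.~1.1; the module-theoretic form is given in D.~Kielak's appendix to that paper).

\begin{theorem}[Bartholdi]\label{bart}
For every nonamenable group $H$, there are a prime $p$, an integer $k\geq1$, and an injective homomorphism of $\Fp H$-modules $(\Fp H)^{k+1}\rightarrow(\Fp H)^k$.\qed
\end{theorem}

\noindent
The module $(\Fp H)^k$ thus contains the direct sum of a copy of itself and a copy of $\Fp H$. By iteration, it contains a free submodule of countably infinite rank.

\begin{proposition}\label{nonamen}
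If $K$ has characteristic zero and every rigid stabilizer is nonamenable, then $KG$ is primitive.
\end{proposition}
\proof
Let $p$ and $k$ be as in Theorem \ref{bart} for $H=G$. For each $W\in\B$, the group $G_W'$ is nonamenable, so it has a finite subset $E_W$ that generates an infinite subgroup. If $r\in\Fp G$ and $r(1-c)=0$ for all $c\in E_W$, then the finitely many group elements occurring in $r$ are permuted by right multiplication by this infinite subgroup. Hence $r=0$.

Enumerate the patterns with terms in $\B$. If the $n$th one is $(W_1,\ldots,W_m)$, let
$$Y_n=\{(1-c_1)\cdots(1-c_m)\ |\ c_i\in E_{W_i}\}\subseteq\Z G.$$
Removing the factors one at a time from the right, we find that
\begin{equation}\label{insulate}
r\in\Fp G\hbox{ and }ry=0\hbox{ for all }y\in Y_n\quad\Longrightarrow\quad r=0.
\end{equation}
By Theorem \ref{ideals}, every nonzero ideal of $KG$ contains some $Y_n$.

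Let $e_1,\ldots,e_k$ be the standard basis of $(\Z G)^k$. Choose elements $f_0$ and $f_{n,j,y}$ of $(\Z G)^k$, for $n\geq1$, $1\leq j\leq k$, and $y\in Y_n$, whose reductions modulo $p$ are linearly independent over $\Fp G$. Put
$$u_{n,j}=p\,e_j-\sum_{y\in Y_n}y\,f_{n,j,y}.$$
By (\ref{insulate}), the reductions of $f_0$ and of all the $u_{n,j}$ are linearly independent over $\Fp G$. These elements are then linearly independent over $\Q G$, since a nontrivial relation could be scaled to have integer coefficients not all divisible by $p$.

In particular, the $u_{n,j}$ generate a proper submodule of $(\Q G)^k$. Extending scalars, we see that the finitely generated module
$$M=(KG)^k\Big/\sum_{n,j}KG\,u_{n,j}$$
is nonzero. If an ideal $I$ contains $Y_n$, then the images of $e_1,\ldots,e_k$ lie in $IM$, because $p$ is invertible in $K$. Thus $IM=M$ for every nonzero ideal $I$, and any simple quotient of $M$ is faithful.\qed

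\bigskip

We can now combine the three constructions.

\begin{theorem}\label{main}
Let $G$ be a micro-supported group of homeomorphisms of a Hausdorff space with a countable $\pi$-base, and let $K$ have characteristic zero. Suppose that no rigid stabilizer of $G$ is at once torsion-free, amenable, and maximally almost periodic. Then $KG$ is primitive.
\end{theorem}
\proof
By Proposition \ref{local}, it suffices to show that every open set $V$ contains an open set $O$ with $KG_O$ primitive. We are free to shrink $V$. The members of $\B$ contained in $V$ form a countable $\pi$-base of $V$, so our earlier results apply to $G_V$.

If $G_W$ is nonamenable for all open $W\subseteq V$, then $KG_V$ is primitive by Proposition \ref{nonamen}. Otherwise, we shrink $V$ so that $G_V$ is amenable. If $G_W$ has a nontrivial element of finite order for all open $W\subseteq V$, then $KG_V$ is primitive by Corollary \ref{torsion}. Otherwise, we shrink $V$ again so that $G_V$ is also torsion-free.

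For every open $O\subseteq V$, the group $G_O$ is now amenable and torsion-free. By hypothesis, it is not maximally almost periodic. Lemma \ref{ap}, applied to $G_O$ acting on $O$, shows that $O$ contains an open set that is avoidable in $O$. Hence $KG_V$ is primitive by Proposition \ref{avoid}.\qed

\section{Application to Branch Groups}\label{four}

Groups of automorphisms of a locally finite rooted tree are residually finite, and so they are maximally almost periodic. They may therefore fall outside Theorem \ref{main}. For branch groups, we fill the gap with an ascending chain of finite-dimensional modules, as in the treatment of locally finite groups by Formanek and Snider \cite{FS}.

\begin{proposition}\label{locab}
Let $K$ have characteristic zero. Suppose that $G$ has a subgroup $A$ that is micro-supported on $X$ and whose finitely generated subgroups are virtually abelian. Then $KG$ is primitive.
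\end{proposition}
\proof
Consider triples $(B,M,v)$, where $B$ is a finitely generated subgroup of $A$, $M$ is a finite-dimensional $KB$-module on which $B$ acts through a finite quotient, and $0\neq v\in M$. Given such a triple and a pattern $(W_1,\ldots,W_m)$, we construct another triple $(B^*,M^*,v^*)$ with the following properties:

(a)\quad $B\subseteq B^*$, and every element of $KB$ that annihilates $v$ also annihilates $v^*$.

(b)\quad $bv^*=v^*$ for some $b\in KB^*$ lying in the ideal of $KG$ generated by $\omega(W_1,\ldots,W_m)$.

The elements of $B$ that preserve $W_j$ restrict to a virtually abelian group of homeomorphisms of $W_j$. By Lemma \ref{basic}(ii), there is $c_j\in A_{W_j}'$ whose restriction to $W_j$ is not in this group. It follows that
$$c_J=\prod_{j\in J}c_j\notin B\qquad\hbox{for every nonempty }J\subseteq\{1,\ldots,m\}.$$

Let $B^*=\langle B,c_1,\ldots,c_m\rangle$. This group is finitely generated and virtually abelian, so all its subgroups are closed in the profinite topology (a special case of Mal'cev's theorem; see \cite{Se}). Apply this to $B$ and to the kernel of the action of $B$ on $M$, which has finite index in $B$. We get a normal subgroup $N$ of finite index in $B^*$ such that $B\cap N$ acts trivially on $M$ and no $c_J$ lies in $BN$.

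We may thus regard $M$ as a module for $BN/N$ and form
$$\widetilde M=K[B^*/N]\ot_{K[BN/N]}M.$$
Let $x=(1-c_1)\cdots(1-c_m)$. The component of $x(1\ot v)$ in the summand $1\ot M$ is $1\ot v$, so $x(1\ot v)\neq0$. By Maschke's Theorem, $\widetilde M$ is a direct sum of simple modules. In one of them, $M^*$, the component $v^*$ of $1\ot v$ satisfies $xv^*\neq0$. Property (a) is clear. By simplicity, $rxv^*=v^*$ for some $r\in KB^*$, which gives (b).

Starting with the trivial group, apply this construction in turn to all patterns with terms in $\B$. By (a), the annihilators of the distinguished vectors generate an ascending chain of proper left ideals of $KG$. By (b) and Theorem \ref{ideals}, the union of this chain is separating.\qed

\bigskip

Let $X$ be the boundary of a locally finite rooted tree in which every vertex has at least two children. The ends passing through a given vertex of level $n$ form a {\em cylinder of level $n$}. A level-transitive group $G$ of automorphisms of the tree is a {\em branch group} if, for every $n$, the product of the rigid stabilizers of the cylinders of level $n$ has finite index in $G$ \cite{BGS}. Such a group is infinite, and it is micro-supported on $X$.

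\begin{theorem}\label{branch}
The group algebra of a branch group over a field of characteristic zero is primitive.
\end{theorem}
\proof
We again use Proposition \ref{local}. Let $V$ be an open set. If every element of $G_V$ is tame, then $KG_V$ is primitive by Theorem \ref{tame}. Otherwise, there are $h\in G_V$ and an open set containing no $\langle h\rangle$-clean set. This open set meets $\supp h$, so we may shrink it to a cylinder $O\subseteq V$.

No power $h^l$ with $l\geq1$ is trivial on an open subset of $O$. Indeed, the powers of $h$ would have only finitely many different restrictions to that subset, and we could shrink it to a clean set as we did for finite groups.

Let $A_n$ be the set of elements of $G_O$ that agree with a power of $h$ on each cylinder of level $n$, where the power may depend on the cylinder. Since $G$ permutes these cylinders, $A_n$ is a subgroup. Its elements that preserve all cylinders of level $n$ form an abelian subgroup of finite index. Since $A_n\subseteq A_{n+1}$, the finitely generated subgroups of $A=\bigcup_nA_n$ are virtually abelian.

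Let $U\subseteq O$ be a cylinder of level $n$. As $G$ is a branch group, some power $h^l$ with $l\geq1$ lies in the product of the rigid stabilizers of level $n$. Its component in $G_U$ is nontrivial and belongs to $A_n$. Thus $A$ is micro-supported on $O$, and $KG_O$ is primitive by Proposition \ref{locab}.\qed

\begin{remark}{\em
We do not know whether the hypothesis on rigid stabilizers can be removed from Theorem \ref{main}. For the remaining groups, Corollary \ref{semi} gives semiprimitivity. Our methods also leave open the case of $p$-groups in characteristic $p$.}
\end{remark}

\appendix
\section{Appendix}

For completeness, we prove the lemma on unitary representations used in Lemma \ref{ap}. It is a standard fact from the theory of weak mixing (cf.~\cite{Dy}).

\begin{lemma}\label{hilbert}
Let $\pi$ be a unitary representation of a group $H$ on a Hilbert space $\HH$, and let $\xi,w_1,\ldots,w_m\in\HH$. Suppose that there is $\varepsilon>0$ such that
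$$\sum_{j=1}^m\big|\langle\xi,\pi(g)w_j\rangle\big|^2\geq\varepsilon\qquad\hbox{for all }g\in H.$$
Then $\HH$ has a finite-dimensional invariant subspace that is not orthogonal to $\xi$.
\end{lemma}
\proof
Define a self-adjoint operator of finite rank by $S\eta=\sum_j\langle\eta,w_j\rangle w_j$. Let ${\mathcal C}$ be the closed convex hull of the operators $\pi(g)S\pi(g)^{-1}$ in the Hilbert space of Hilbert--Schmidt operators. Every $R\in{\mathcal C}$ is compact and self-adjoint, and satisfies $\langle R\xi,\xi\rangle\geq\varepsilon$.

The set ${\mathcal C}$ has a unique element $R_0$ of least norm. By uniqueness, $R_0$ commutes with $\pi(H)$. Its eigenspaces for nonzero eigenvalues are therefore invariant, and they are finite-dimensional. Since $\langle R_0\xi,\xi\rangle\neq0$, one of them is not orthogonal to $\xi$.\qed

\end{document}
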